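\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tw}{\tilde{w}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\cu}{\check{u}}
\newcommand{\cw}{\check{w}}

\title{\bf A Caffarelli-Kohn-Nirenberg theorem\\ for Chorin's projection method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Kuroki-Soga and Maeda-Soga showed that a fully discrete form of Chorin's projection method converges in $L^2$, along a subsequence, to a Leray-Hopf weak solution of the three-dimensional Navier-Stokes equations. We prove that the convergence is locally uniform outside a closed set of one-dimensional parabolic Hausdorff measure zero. This holds in every bounded Lipschitz domain, for finite-energy initial data and locally bounded forces of any size, and with no relation between the mesh sizes. The exceptional set is the singular set of the limit, and it is also the set near which the computed velocities are unbounded. The proof rests on an $\ep$-regularity criterion for the difference equations themselves, with constants independent of the mesh. We also bound the region in which a single computation can be large, prove an interior error estimate in the maximum norm, and treat time-periodic solutions.

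\medskip
\noindent{\bf Keywords:} projection method; Navier-Stokes equations; Leray-Hopf weak solution; partial regularity; uniform convergence; time-periodic solution

\medskip
\noindent{\bf AMS subject classifications:} 35Q30; 35B65; 65M06; 65M12; 65M15
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. This paper concerns finite difference approximation of the problem
\begin{equation}\label{NS}
\left\{
\begin{array}{ll}
v_t+(v\cdot\nabla)v-\Delta v+\nabla\Pi=f,\quad \nabla\cdot v=0&\mbox{in }(0,\infty)\times\Omega,\smallskip\\
v=0\mbox{ on }\partial\Omega,\quad v(0,\cdot)=v^0.
\end{array}\right.
\end{equation}
Write $C^\infty_{0,\sigma}(\Omega)$ for the smooth, compactly supported, divergence-free fields, and $L^2_\sigma(\Omega)$, $H^1_{0,\sigma}(\Omega)$ for their closures in $L^2$ and $H^1$. Our standing assumption is
$$v^0\in L^2_\sigma(\Omega),\qquad f\in L^2_{\rm loc}([0,\infty);L^2(\Omega)^3)\cap L^\infty_{\rm loc}((0,\infty)\times\Omega)^3 .$$
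As in \cite{MS}, a {\it Leray-Hopf weak solution} is a field in $L^\infty(0,T;L^2_\sigma(\Omega))\cap L^2(0,T;H^1_{0,\sigma}(\Omega))$ for every $T$ that satisfies \eqref{NS} against divergence-free test functions. A point of $(0,\infty)\times\Omega$ is {\it singular} if $v$ is not essentially bounded in any of its neighborhoods. For $z=(t,x)$ put
$$Q_r(z):=(t-r^2,t]\times B_r(x),\qquad Q^*_r(z):=(t-r^2,t+r^2)\times B_r(x),\qquad Q_r:=Q_r(0,0).$$
A set $S$ has {\it one-dimensional parabolic Hausdorff measure zero}, written $\mathcal P^1(S)=0$, if it can be covered by cylinders $Q^*_{r_i}(z_i)$ with $\sum r_i$ arbitrarily small.

Kuroki-Soga \cite{KS} and Maeda-Soga \cite{MS} proved that a finite difference version of Chorin's method \cite{Chorin} converges in $L^2$ to a Leray-Hopf weak solution, up to a subsequence. They proposed the scheme as a tool for studying the equations, and asked in \cite{KS} how its limits compare with the partially regular solutions of Caffarelli-Kohn-Nirenberg \cite{CKN}. The missing ingredient is pointwise control of the discrete solution. The stability theorem of \cite{MS} has to assume such control, and the error estimates there need an exact solution of class $C^3$ up to the boundary. Our main result supplies it in the interior, with no assumption on the exact solution:

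\medskip
\noindent{\it Along a subsequence, the computed velocities converge to a Leray-Hopf weak solution $v$ locally uniformly outside the singular set $S$ of $v$, and $\mathcal P^1(S)=0$. Near each point of $S$ their maxima tend to infinity.}
\medskip

Convergence in $L^2$ to weak solutions is known for several other projection schemes; see Temam \cite{Temam}, Gallou\"et et al.\ \cite{GHLM} and Weber \cite{Weber}. The closest earlier results are those of Guermond \cite{G06,G07} and Berselli-Fagioli-Spirito \cite{BFS}. They show that limits of certain finite element methods are suitable weak solutions, so that the theory of Scheffer \cite{Scheffer} and of \cite{CKN} applies to the limit. This gives no bound on the computed values, which could have unbounded spikes even where the limit is smooth. We know of no previous partial regularity theorem for the discrete solutions of a scheme for \eqref{NS}. For scalar elliptic equations, regularity estimates uniform in the mesh are found in \cite{AC,DSS}.

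In Section 2, we recall the scheme of \cite{MS} and prove convergence in $L^2$ without the condition $h^{4-\alpha}\le\tau$ imposed there on the mesh sizes. The central difference splits the grid into eight subgrids, and we show that all eight have the same weak limit at every positive time.

In Section 3, we prove the $\ep$-regularity criterion. Three features of the scheme stand in the way. No useful bound on the discrete pressure is available, because of the rough boundary and the checkerboard modes. The velocity that transports energy is not the one that dissipates it. Finally, when $\tau\gg h^2$, parabolic scaling stops far above the grid. We remove the pressure by subtracting a local solution of the linear scheme, in the spirit of \cite{JS,Wolf,CLM,Kwon}. We then adapt the induction on scales of \cite{CKN}, where the numerical dissipation absorbs the mismatch between the two velocities.

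In Section 4, we prove the main result and two covering estimates that hold for each single computation. The decay argument for the limit follows \cite{Lin,GKT}. For exact solutions, the stability of regular points under strong convergence appears in Rusin-\v Sver\'ak \cite{RS}.

In Section 5, we derive an interior error estimate in the maximum norm, of the type introduced in \cite{TW,NS}. It remains valid when the exact solution is singular elsewhere. In Section 6, we apply the results to the discrete time-periodic solutions found in \cite{MS}.

Our pointwise results are interior ones, like those of \cite{CKN}; we prove nothing of this kind on $\partial\Omega$. In view of the non-uniqueness results \cite{ABC,HWY} and the recent constructions of blow-up with a smooth force \cite{OpenAI,LR}, one should not expect to dispense with the subsequence or with the exceptional set. Those results are not used below.

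\section{Convergence without scaling condition}

\subsection{Calculus on grid}

Let $h,\tau\in(0,1]$ be the mesh sizes in space and time, and put
$$\delta:=(h,\tau),\qquad \ell:=\max\{h,\sqrt\tau\}.$$
A grid function $g$ has values $g^n(x)$ at the points $(n\tau,x)$, $x\in h\Z^3$. Its delay is $\check g^n:=g^{n-1}$. With $T_j^\pm g(x):=g(x\pm he^j)$, define
$$D_j^\pm:=\pm\frac{T_j^\pm-1}{h},\qquad D_j:=\frac{T_j^+-T_j^-}{2h},\qquad A_j:=\frac{T_j^++T_j^-}2,\qquad \D:=(D_1,D_2,D_3),$$
$$\Delta_h:=\sum_jD_j^+D_j^-,\qquad \Delta_{2h}:=\sum_jD_jD_j,\qquad |\nabla_hg|^2:=\frac12\sum_j\big(|D_j^+g|^2+|D_j^-g|^2\big).$$
Note that $|\D g|\le|\nabla_hg|$. For grid functions, $\int_B$ and $\iint_Q$ denote sums over the grid points of $B$ and $Q$, with weights $h^3$ and $\tau h^3$. The $L^q$-norms and the inner product $(\cdot,\cdot)$ are defined accordingly, and in $L^\infty L^2$ and similar spaces the first exponent refers to time. Smooth functions are restricted to the grid whenever they enter a discrete formula. When we pass to a limit, we identify $g$ with the step function equal to $g^n(x)$ on $((n-1)\tau,n\tau]\times(x+[-\frac h2,\frac h2)^3)$.

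We use the product rules
\begin{align}
D_j(\phi g)&=\phi D_jg+\tfrac12\big(D_j^+\phi\,T_j^+g+D_j^-\phi\,T_j^-g\big),\label{prod1}\\
\Delta_h(\phi g)&=\phi\Delta_hg+g\Delta_h\phi+\textstyle\sum_j\big(D_j^+\phi\,D_j^+g+D_j^-\phi\,D_j^-g\big).\label{prod2}
\end{align}
The convection term of \cite{MS} is $N(u,z):=\sum_jA_j(u_jD_jz)$.

\begin{Lemma}\label{convection}
Wherever $\D\cdot u=0$, we have $N(u,z)=\sum_jD_j(u_jA_jz)$. If $\phi$ has finite support and $\D\cdot u=0$ on this support, then
$$2\int N(u,z)\cdot\phi z=-\sum_j\int u_j\,(T_j^+z\cdot T_j^-z)\,D_j\phi .$$
\end{Lemma}
\begin{proof}
Expanding the differences gives
\begin{align*}
D_j(u_jA_jz)-A_j(u_jD_jz)&=(D_ju_j)z,\\
2D_jz\cdot A_j(\phi z)&=D_j(\phi|z|^2)-(T_j^+z\cdot T_j^-z)D_j\phi .
\end{align*}
Sum over $j$. For the second claim, use that $A_j$ is symmetric and $D_j$ is skew.
\end{proof}

The Fourier symbols of $D_j$ and $-\Delta_h$ are $i\sigma_j$ and $|\nu|^2$, where
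$$\sigma_j:=h^{-1}\sin(h\xi_j),\qquad \nu_j:=2h^{-1}\sin(h\xi_j/2),\qquad |\sigma|\le|\nu|.$$
For $s\in\R$, introduce the norms
$$\|g\|_{X^s}:=\|(1-\Delta_{2h})^{s/2}g\|_{L^2},\qquad \|g\|_{\tilde X^s}:=\|(1-\Delta_h)^{s/2}g\|_{L^2}.$$
The space $X^s$ is the direct sum of the usual discrete Sobolev spaces of the eight cosets of $2h\Z^3$ in $h\Z^3$, which we call {\it subgrids}. The following standard facts hold uniformly in $h$.
\begin{itemize}
\item[(S1)] Multiplication by a function of $C_0^\infty(\R^3)$ is bounded on $X^s$ and $\tilde X^s$, and shifts are isometries. The maps $D_j:X^s\to X^{s-1}$ and $D_j^\pm:\tilde X^s\to\tilde X^{s-1}$ are bounded. We have $\tilde X^s\subset X^s$ for $s\ge0$, and $X^s\subset\tilde X^s$ for $s\le0$.
\item[(S2)] $X^1\subset L^6$. If $2\le q\le\infty$ and $s>\frac32-\frac3q$, then $X^s\subset L^q$ and $L^{q'}\subset X^{-s}$. Functions of $X^{7/4}$ are H\"older continuous with exponent $\frac15$ on each subgrid.
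\item[(S3)] $X^s$ is an algebra for $s>\frac32$, and $\|g_1g_2\|_{X^s}\le C\|g_1\|_{X^{|s|+2}}\|g_2\|_{X^s}$ for all $s$.
\end{itemize}
For a ball $B$, the norm $\|g\|_{X^s(B)}$ is the infimum of the norms of the grid functions that agree with $g$ on $B$, and likewise for $\tilde X^s(B)$.

\begin{Lemma}\label{divcurl}
Let $B'\Subset B$ be balls and let $h$ be small. Every vector field $g$ satisfies
$$\|g\|_{X^{s+1}(B')}\le C\big(\|\D\cdot g\|_{X^s(B)}+\|\D\times g\|_{X^s(B)}+\|g\|_{X^s(B)}\big).$$
\end{Lemma}
\begin{proof}
Apply the identity $|\sigma|^2|a|^2=|\sigma\cdot a|^2+|\sigma\times a|^2$ to the Fourier transform of $\phi g$, with a cutoff function $\phi$. Then use \eqref{prod1} and (S1).
\end{proof}

The local pressure will be expressed through the operators
$$\G:=(1-\tau\Delta_h)^{-1},\qquad \mathcal R_{ij}:=\G\Delta_{2h}^{-1}D_iD_j,\qquad \mathcal S_i:=\G\Delta_{2h}^{-1}D_i$$
on the whole grid $h\Z^3$.

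\begin{Lemma}\label{kernel}
Uniformly in $\delta$, the convolution kernels of $\mathcal R_{ij}$ and $\mathcal S_i$ are bounded by $C(h+|x|)^{-3}$ and $C(h+|x|)^{-2}$ respectively, and $\mathcal R_{ij}$ is bounded on $L^q$ for $1<q<\infty$. As $\delta\to0$, the operator $\mathcal R_{ij}$ converges strongly on $L^q(\R^3)$ to $\partial_i\partial_j\Delta^{-1}$.
\end{Lemma}
\begin{proof}
See Appendix.
\end{proof}

\subsection{Discrete Navier-Stokes equations}

Let $\Omega_h$ consist of the points $x\in h\Z^3$ with $x+[-2h,2h]^3\subset\Omega$. Let $\Omega_h'$ consist of the points of $\Omega_h$ whose six neighbors belong to $\Omega_h$. Denote by $P_h$ the orthogonal projection onto the fields that vanish outside $\Omega_h'$ and satisfy $\D\cdot u=0$ on $h\Z^3$. This is the discrete Helmholtz-Hodge operator of \cite{MS}: on $\Omega_h'$, the field $u-P_hu$ is a discrete gradient $\D\varphi$.

Let $f^n(x)$ be the mean of $f$ over the cell attached to $(n\tau,x)$. Given $u^0$ in the range of $P_h$, the scheme reads, for $n\ge1$,
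\begin{equation}\label{scheme}
\left\{
\begin{array}{l}
\dfrac{\tu^n-u^{n-1}}\tau+N(u^{n-1},\tu^n)-\Delta_h\tu^n=f^n\quad\mbox{on }\Omega_h',\smallskip\\
\tu^n=0\quad\mbox{outside }\Omega_h',\qquad u^n=P_h\tu^n .
\end{array}\right.
\end{equation}
The {\it standard initial value} is $u^0=P_h\tu^0$, where $\tu^0$ consists of the cell means of $v^0$. The scheme is uniquely solvable for every $\delta$ \cite[Theorem 2.9]{MS}. Testing with $\tu^n$ and using Lemma \ref{convection} gives, in $L^2$-norms,
\begin{equation}\label{energy}
\|u^n\|^2-\|u^{n-1}\|^2+\|\tu^n-u^n\|^2+\|\tu^n-u^{n-1}\|^2+2\tau\|\nabla_h\tu^n\|^2=2\tau(f^n,\tu^n).
\end{equation}
Hence, on each bounded time interval,
\begin{equation}\label{apriori}
\|(u,\tu)\|_{L^\infty L^2}+\|\nabla_h\tu\|_{L^2L^2}+\tau^{-1/2}\|(\tu-u,\tu-\cu)\|_{L^2L^2}\le C,
\end{equation}
where $C$ depends only on the interval, on $f$ and on a bound for $\|u^0\|$.

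\subsection{Convergence on the eight subgrids}

For $\kappa\in\{0,1\}^3$, put $\epsilon_\kappa(x):=(-1)^{\kappa\cdot x/h}$ and $|\kappa|:=\kappa_1+\kappa_2+\kappa_3$.

\begin{Thm}\label{weak}
Take any sequence $\delta\to0$ and solutions of \eqref{scheme} with $\|u^0\|$ bounded. There are a subsequence and a Leray-Hopf weak solution $v$, weakly continuous in time, with the following properties.
\begin{itemize}
\item[\rm(i)] $u$, $\cu$ and $\tu$ converge to $v$ in $L^2((0,T)\times\Omega)$ for every $T$.
\item[\rm(ii)] If $n\tau\to t>0$, then $u^n,\tu^n\wto v(t)$ in $L^2$, and $\epsilon_\kappa u^n,\epsilon_\kappa\tu^n\wto0$ for $\kappa\ne0$.
\item[\rm(iii)] For the standard initial values, $v(0)=v^0$ and
$$\|v(t)\|^2+2\int_0^t\|\nabla v\|^2\,ds\le\|v^0\|^2+2\int_0^t(f,v)\,ds\qquad(t\ge0).$$
\end{itemize}
\end{Thm}
\begin{proof}
For $\psi\in C_0^\infty(\Omega)^3$, let $\psi_{h,i}(x)$ be the mean of $\psi_i$ over the square of side $2h$ that is centered at $x$, normal to $e^i$ and parallel to the other axes. Then $\D\cdot\psi_h(x)$ is the mean of $\nabla\cdot\psi$ over $x+[-h,h]^3$. The field $\psi^\kappa_i:=(-1)^{\kappa_i}\epsilon_\kappa\psi_{h,i}$ satisfies
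$$\D\cdot\psi^\kappa=\epsilon_\kappa\,\D\cdot\psi_h,\qquad \D\psi^\kappa=O(1),\qquad \Delta_h\psi^\kappa=-a\psi^\kappa+O(1),\qquad a:=4|\kappa|h^{-2}.$$
Test \eqref{scheme} with $\psi^\kappa$. By Lemma \ref{convection} and \eqref{apriori}, for $n\tau\le T$,
\begin{equation}\label{moment}
(1+a\tau)(\tu^n,\psi^\kappa)=(u^{n-1},\psi^\kappa)+O\big(\tau(1+\|f^n\|)\big).
\end{equation}
If $\nabla\cdot\psi=0$, we may replace $\tu^n$ by $u^n$ here.

Every weak $L^2$-limit of fields in the range of $P_h$ is divergence-free in $\R^3$ and vanishes outside $\Omega$. As $\Omega$ is Lipschitz, it belongs to $L^2_\sigma(\Omega)$ \cite[Chapter 1]{Temam}. Such a limit is therefore determined by its pairings with $C^\infty_{0,\sigma}(\Omega)$.

For $\kappa=0$ and $\nabla\cdot\psi=0$, \eqref{moment} gives $|(u^n-u^m,\psi_h)|\le C|n\tau-m\tau|^{1/2}$. By the Arzel\`a-Ascoli argument, there are a subsequence and a weakly continuous $v:[0,\infty)\to L^2_\sigma(\Omega)$ such that $u^n\wto v(t)$ whenever $n\tau\to t$. For $\kappa\ne0$ and $\nabla\cdot\psi=0$, iterating \eqref{moment} and using the Cauchy-Schwarz inequality gives
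$$|(u^n,\psi^\kappa)|\le C(1+an\tau)^{-1}+Ca^{-1/2}\to0\qquad\mbox{if }n\tau\to t>0 .$$
The field with components $(-1)^{\kappa_i}\epsilon_\kappa u^n_i$ lies in the range of $P_h$, so it tends weakly to $0$. This proves (ii) for $u$. For $\tu$, apply \eqref{moment} with arbitrary $\psi$.

As step functions, $\|\tu^n(\cdot+y)-\tu^n\|\le C(|y|+h)\|\nabla_h\tu^n\|$. Thus, by \eqref{apriori}, $\tu$ differs from its spatial mollification at scale $\eta$ by $O(\eta+h)$ in $L^2L^2$. The mollifications converge strongly by (ii) and dominated convergence. Together with \eqref{apriori}, this proves (i).

The zero extension of $v$ lies in $L^2(0,T;H^1(\R^3))$, so $v\in L^2(0,T;H^1_{0,\sigma}(\Omega))$. Test \eqref{scheme} with $\psi_h$, $\psi\in C^\infty_{0,\sigma}(\Omega)$, sum in time, and use (i) and Lemma \ref{convection}. The limit is the weak form of \eqref{NS}. In case (iii), we have $(u^0,\psi_h)=(\tu^0,\psi_h)\to(v^0,\psi)$ and $\|u^0\|\le\|v^0\|$. The inequality follows from \eqref{energy} by lower semicontinuity.
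\end{proof}

\section{Regularity criterion on grid}

We call $(u,\tu)$ a {\it local solution} in a set $Q$ if, at all grid points of $Q$,
\begin{equation}\label{local}
\frac{\tu-\cu}\tau+N(\cu,\tu)-\Delta_h\tu=f,\qquad \D\cdot u=0,\qquad \D\times(\tu-u)=0 .
\end{equation}
For small $\delta$, a solution of \eqref{scheme} is a local solution in any given compact subset of $(0,\infty)\times\Omega$. The system \eqref{local} is invariant under the scaling
$$(u,\tu,f)\mapsto(ru,r\tu,r^3f)(r^2t,rx),\qquad (h,\tau)\mapsto(h/r,\tau/r^2).$$
The result of this section involves neither the pressure nor the boundary condition.

\begin{Thm}\label{epsreg}
There are absolute constants $\ep_0,K_0,C_0>0$ with the following property. Let $r\ge K_0\ell$, and let $(u,\tu)$ be a local solution in $Q:=Q_{4r}(z)$ such that
$$\ep:=r^{-1/2}\big(\|(u,\tu)\|_{L^\infty L^2(Q)}+\|\D\tu\|_{L^2(Q)}\big)+r^3\|f\|_{L^\infty(Q)}\le\ep_0 .$$
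Then $|u|+|\tu|\le C_0\ep/r$ at all grid points of $Q_r(z)$.
\end{Thm}

We first study the linear scheme. We then split a local solution into a regular part and a part with a controlled pressure. A local energy identity for the second part carries the smallness down to the scale $\ell$, and the linear estimates finish the proof below that scale.

\subsection{Estimates for the linear scheme}

Consider
\begin{equation}\label{linear}
\frac{\tb-\check b}\tau-\Delta_h\tb=g,\qquad \D\cdot b=0,\qquad \D\times(\tb-b)=0 .
\end{equation}
Let $\mathbb P_h:=1-\D\Delta_{2h}^{-1}\D\cdot{}$ be the Helmholtz projection of the whole grid. Suppose that $g^n\in L^2(h\Z^3)$ has finite support for each $n$ and vanishes for $n\tau\le-16$. Then
\begin{equation}\label{whole}
\tw^n:=\G(w^{n-1}+\tau g^n),\qquad w^n:=\mathbb P_h\tw^n,\qquad w^n:=0\ \mbox{ for }n\tau\le-16,
\end{equation}
defines a solution of \eqref{linear} on the whole grid. Since the operators commute,
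\begin{equation}\label{duhamel}
w^n=\sum_{k\ge1}\tau\,\G^k\mathbb P_hg^{n+1-k},\qquad \tw^n=w^n+\tau\D p^n,\qquad p^n:=\sum_i\mathcal S_ig_i^n .
\end{equation}
The symbol of $\G^k$ is $\gamma_k:=(1+\tau|\nu|^2)^{-k}\le(1+k\tau|\nu|^2)^{-1}$. For $k\tau\le17$ and $0\le a<2$, it satisfies
\begin{equation}\label{gamma}
\gamma_k\le\frac{C(k\tau)^{-a/2}}{(1+|\nu|^2)^{a/2}},\qquad \sum_{k\tau\le17}\tau\gamma_k^2\le\sum_{k\tau\le17}\tau\gamma_k\le\frac C{1+|\nu|^2}.
\end{equation}
The Fourier transforms of $w^n$ and $\tw^n$ are both bounded in modulus by $\sum_k\tau\gamma_k|\hat g^{n+1-k}|$. Hence, for $t\le0$ and $0\le a<2$,
\begin{equation}\label{wholeest}
\|(w,\tw)\|_{L^\infty X^{s+a}}\le C\|g\|_{L^\infty X^s},\qquad \|(w,\tw)\|_{L^\infty X^{s+1}}\le C\|g\|_{L^2X^s}.
\end{equation}

\begin{Prop}\label{interior}
Let $0<R'<R\le4$, $s\in\R$, $m\in\N$ and $0\le a<2$. If $\ell$ is small enough, every solution of \eqref{linear} in $Q_R$ satisfies
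$$\|(b,\tb)\|_{L^\infty X^{s+a}(Q_{R'})}\le C\big(\|g\|_{L^\infty X^s(Q_R)}+\|(b,\tb)\|_{L^\infty X^{-m}(Q_R)}\big),$$
with $C$ independent of $\delta$. For $a=1$, the norm of $g$ may be replaced by $\|g\|_{L^2X^s(Q_R)}$.
\end{Prop}
\begin{proof}
Suppose first that $g=0$. We shrink the cylinder a finite number of times, and all bounds are multiples of $\|(b,\tb)\|_{L^\infty X^{-m}(Q_R)}$. The fields $\omega:=\D\times b=\D\times\tb$ and $d:=\D\cdot\tb$ satisfy
$$\frac{\omega-\check\omega}\tau=\Delta_h\omega,\qquad d=\tau\Delta_hd .$$
By (S1), they are bounded in $L^\infty\tilde X^{-m-1}$ locally. Let $\phi$ be a cutoff function that vanishes near the bottom and the side of the current cylinder. Then
$$\frac{\phi\omega-\check\phi\check\omega}\tau-\Delta_h(\phi\omega)=\frac{\phi-\check\phi}\tau\,\check\omega-[\Delta_h,\phi]\omega,\qquad \phi d=-\tau\G[\Delta_h,\phi]d .$$
By \eqref{prod2}, the commutator maps $\tilde X^k$ to $\tilde X^{k-1}$.

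If $\omega\in L^2\tilde X^k$ locally, the right-hand side of the first equation lies in $L^2\tilde X^{k-1}$. Duhamel's formula and the second bound in \eqref{gamma} then give $\phi\omega\in L^2\tilde X^{k+1}\cap L^\infty\tilde X^k$. If $d\in L^\infty\tilde X^k$ locally, then $\tau\gamma_1\le(1+|\nu|^2)^{-1}$ gives $\phi d\in L^\infty\tilde X^{k+1}$. By iteration, $\omega$ and $d$ are locally bounded in $L^\infty\tilde X^k\subset L^\infty X^k$ for every $k\ge0$. Repeated use of Lemma \ref{divcurl} bounds $b$ and $\tb$ in every $L^\infty X^k(Q_{R'})$.

For general $g$, cut it off in an intermediate cylinder and solve \eqref{whole}. Estimate this solution by \eqref{wholeest}, and apply the case $g=0$ to the difference, with a larger $m$ if necessary.
\end{proof}

\subsection{Local energy identity}

\begin{Lemma}\label{sobolev}
Let $(u,\tu)$ be a local solution in $Q_{2r}$, with $r/\ell$ larger than an absolute constant. Then
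$$\|(u,\tu)\|_{L^{10/3}(Q_{3r/2})}\le C\big(\|(u,\tu)\|_{L^\infty L^2(Q_{2r})}+\|\D\tu\|_{L^2(Q_{2r})}\big).$$
\end{Lemma}
\begin{proof}
By scaling, let $r=1$. Since $\D\cdot u=0$ and $\D\times u=\D\times\tu$, Lemma \ref{divcurl} gives
\begin{equation}\label{H1}
\|(u^n,\tu^n)\|_{X^1(B_{3/2})}\le C\big(\|(u^n,\tu^n)\|_{L^2(B_2)}+\|\D\tu^n\|_{L^2(B_2)}\big).
\end{equation}
Use $X^1\subset L^6$ and interpolate between $L^\infty L^2$ and $L^2L^6$.
\end{proof}

Fix $\chi\in C_0^\infty(B_{7/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_3$. For a local solution in $Q_4$ and $n\tau>-12$, put
\begin{equation}\label{pressure}
F_{ij}:=\chi\,\cu_jA_j\tu_i,\qquad q:=-\sum_{i,j}\mathcal R_{ij}F_{ij},\qquad p':=\sum_i\mathcal S_i(\chi f_i),\qquad p:=q+p'.
\end{equation}

\begin{Lemma}\label{split}
Let $(u,\tu)$ be a local solution in $Q_4$, with $\ell$ smaller than an absolute constant, and put $L:=\|(u,\tu)\|_{L^\infty L^2(Q_4)}$. Then $u=w+b$ and $\tu=\tw+\tb$, where in $Q_2$
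\begin{gather}
|b|+|\tb|+|\D\tb|+|p'|\le C\big(L+L^2+\|f\|_{L^\infty(Q_4)}\big),\label{bbound}\\
\frac{\tw-\cw}\tau+N(\cu,\tw)-\Delta_h\tw=f':=f-N(\cu,\tb),\qquad \tw=w+\tau\D p,\qquad \D\cdot w=0 .\label{weq}
\end{gather}
\end{Lemma}
\begin{proof}
Let $g_i:=\chi f_i-\sum_jD_jF_{ij}$ for $n\tau>-12$, and $g:=0$ at earlier times. Define $(w,\tw)$ by \eqref{whole}. The pressure in \eqref{duhamel} is then the one in \eqref{pressure}. As $L^1\subset X^{-2}$, we have $\|g\|_{L^\infty X^{-3}}\le C(L^2+\|f\|_{L^\infty(Q_4)})$. By \eqref{wholeest}, the same bound holds for $(w,\tw)$.

Lemma \ref{convection} gives $g=f-N(\cu,\tu)$ in $Q_{5/2}$, which yields \eqref{weq}. It also shows that $(b,\tb):=(u-w,\tu-\tw)$ solves \eqref{linear} in $Q_{5/2}$ with right-hand side zero. Proposition \ref{interior} bounds $(b,\tb)$ in $L^\infty X^3(Q_2)$, and (S2) gives the pointwise bounds. The bound on $p'$ follows from Lemma \ref{kernel}.
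\end{proof}

\begin{Lemma}\label{LEI}
In the setting of Lemma \ref{split}, let $\phi\ge0$ be a grid function that vanishes outside $Q_{7/4}$ for $t\le0$. For $m\tau\le0$,
\begin{align*}
&\int\phi^m|w^m|^2+\iint_{t\le m\tau}\phi\Big(2|\nabla_h\tw|^2+\frac{|\tw-w|^2+|\tw-\cw|^2}\tau\Big)\\
&\quad=\iint_{t\le m\tau}\Big\{\frac{\phi-\check\phi}\tau|\cw|^2+|\tw|^2\Delta_h\phi+\sum_j\cu_j(T_j^+\tw\cdot T_j^-\tw)D_j\phi\\
&\hspace{3.2cm}+p\sum_j\big(D_j^+\phi\,T_j^+w_j+D_j^-\phi\,T_j^-w_j\big)+2\phi f'\cdot\tw\Big\}.
\end{align*}
\end{Lemma}
\begin{proof}
Multiply the first equation of \eqref{weq} by $2\phi\tw$ and sum. We have
\begin{gather*}
2\tw\cdot(\tw-\cw)=|w|^2-|\cw|^2+|\tw-w|^2+|\tw-\cw|^2+2\tau w\cdot\D p,\\
2\tw\cdot\Delta_h\tw=\Delta_h|\tw|^2-2|\nabla_h\tw|^2 .
\end{gather*}
Treat the convection term by Lemma \ref{convection}. Sum by parts in time and space, and compute $\D\cdot(\phi w)$ from \eqref{prod1}.
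\end{proof}

\noindent Since $|\tw|^2\le2|w|^2+2|\tw-w|^2$, the left-hand side also controls $\int\phi^m|\tw^m|^2$.

\subsection{Proof of Theorem \ref{epsreg}}

By translation and scaling, let $Q=Q_4$ and $\ep\le1$. Apply Lemma \ref{split}; the right-hand side of \eqref{bbound} is at most $C\ep$. Fix a grid point $z_0=(t_0,x_0)\in Q_1$, and put
$$r_j:=2^{-j},\qquad B^j:=B_{r_j}(x_0),\qquad Q^j:=Q_{r_j}(z_0)\qquad(j\ge1),$$
$$\Phi_j:=r_j^{-3}\big(\|(u,\tu)\|^2_{L^\infty L^2(Q^j)}+\|\D\tu\|^2_{L^2(Q^j)}\big).$$
We claim that, for suitable absolute constants $M,K\ge1$ and small $\ep_0$,
\begin{equation}\label{claim}
\Phi_k\le\lambda^2,\quad \lambda:=M\ep\le1,\qquad\mbox{whenever }r_k\ge K\ell .
\end{equation}
For $k\le6$ this holds if $M$ is large. Let $k\ge7$ and $r_k\ge K\ell$, and assume \eqref{claim} for all smaller indices. In Steps 1 and 2, $C$ does not depend on $k$, $M$ or $K$, provided $K$ exceeds an absolute constant.

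\medskip
\noindent{\it Step 1: velocity and pressure at the larger scales.}
Let $U$ be the maximum of $|u|$, $|\cu|$, $|\tu|$, $|w|$, $|\cw|$, $|\tw|$ over a grid point and its six neighbors. The bound on $\Phi_{j-1}$, Lemma \ref{sobolev}, H\"older's inequality and \eqref{bbound} give
\begin{equation}\label{Ubound}
\|U\|^2_{L^\infty L^2(Q^j)}\le C\lambda^2r_j^3,\qquad \iint_{Q^j}U^3\le C\lambda^3r_j^5\qquad(2\le j\le k).
\end{equation}
Let $3\le j\le k$. To estimate $q$ on $Q^j$, split $F$ according to the sets $B^{j-1}$, $B^i\setminus B^{i+1}$ for $2\le i\le j-2$, and the complement of $B^2$. Note that $|F|\le CU^2$ in $Q^2$. By Lemma \ref{kernel} and \eqref{Ubound}, the first piece contributes at most $C\lambda^2r_j^{10/3}$ to the $L^{3/2}(Q^j)$-norm. Each annulus contributes at most $Cr_i^{-3}\int_{B^i}U^2\le C\lambda^2$ pointwise. The last piece contributes at most $C\int|F|\le C\ep^2$ pointwise. Moreover, $|p'|\le C\ep$ and $|f'|\le C\ep(1+U)$. Therefore,
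\begin{equation}\label{flux}
\iint_{Q^j}\big(U^3+|p|U+|f'|U\big)\le C(j\lambda^3+\ep\lambda)\,r_j^5\qquad(3\le j\le k).
\end{equation}

\noindent{\it Step 2: the next scale.}
For $t\le t_0$, take
$$\phi:=\zeta^4\Gamma,\qquad \Gamma(t,x):=(r_k^2+t_0-t)^{-3/2}\exp\Big(-\frac{|x-x_0|^2}{4(r_k^2+t_0-t)}\Big),$$
where $\zeta\ge0$ is a smooth cutoff function equal to $1$ in $Q^5$ and to $0$ outside $Q^4$. Let $\rho:=r_k+|x-x_0|+|t-t_0|^{1/2}$, and write $\Delta\phi$ for the exact Laplacian. We have $\phi\ge r_k^{-3}/C$ in $Q^k$, $(\partial_t+\Delta)\Gamma=0$ and $|\partial_t^i\partial_x^\beta\Gamma|\le C\rho^{-3-2i-|\beta|}$. As $\rho\ge K\ell$, Taylor's formula and the explicit form of $\Gamma$ give
\begin{gather*}
\phi+|\nabla_h\phi|\le C\rho^{-4},\qquad |\Delta\phi|^2\le C\rho^{-7}\phi,\\
\Big|\frac{\phi-\check\phi}\tau+\Delta\phi\Big|\le C+C\tau\rho^{-7},\qquad |\Delta_h\phi-\Delta\phi|\le Ch^2\rho^{-7}.
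\end{gather*}
In Lemma \ref{LEI}, the two parts of the heat operator act on different velocities. We write their sum as
$$\Big(\frac{\phi-\check\phi}\tau+\Delta\phi\Big)|\cw|^2+(\Delta_h\phi-\Delta\phi)|\tw|^2+\Delta\phi\,\big(|\tw|^2-|\cw|^2\big).$$
By Young's inequality, the last term is at most $\phi|\tw-\cw|^2/\tau+C\tau\rho^{-7}U^2$. The first of these summands is absorbed by the numerical dissipation on the left-hand side of Lemma \ref{LEI}.

We now use the lemma for all $m\tau\le t_0$ and return from $w$ to $u$ by \eqref{bbound}. Since $\iint_{Q^3}U^2\le C\ep^2$ by the hypothesis of the theorem,
$$\Phi_k\le C\ep^2+C\iint_{Q^3}\Big\{\ell^2\rho^{-7}U^2+\rho^{-4}\big(U^3+|p|U+|f'|U\big)\Big\}.$$
We have $\rho\ge r_j/2$ on $Q^j\setminus Q^{j+1}$, and $\rho\ge r_k$ on $Q^k$. Hence \eqref{Ubound} and \eqref{flux} yield
$$\Phi_k\le C\ep^2+C\sum_{j=3}^k\Big\{\frac{\ell^2}{r_j^2}\lambda^2+(j\lambda^3+\ep\lambda)r_j\Big\}\le C_1\big(M^{-2}+M^{-1}+K^{-2}+\lambda\big)\lambda^2 .$$
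Choose $M$ and $K$ large, and then $\ep_0$ small, so that the factor in front of $\lambda^2$ is at most $1$. This proves \eqref{claim}.

\medskip
\noindent{\it Step 3: below the scale $\ell$.}
Take $K_0\ge2K$, and let $k$ be the largest index with $r_k\ge K\ell$, so that $r_k<2K\ell$. If $\ell=h$, then $h^3(|u|^2+|\tu|^2)(z_0)\le r_k^3\Phi_k$, and the assertion follows.

Suppose that $\ell=\sqrt\tau$, and rescale $Q^k$ to $Q_1$. The new mesh satisfies $h\le\sqrt\tau\le1/K$ and $\tau\ge(2K)^{-2}$. The new solution and force satisfy
$$\|(u,\tu)\|_{L^\infty L^2(Q_1)}+\|\D\tu\|_{L^2(Q_1)}+\|f\|_{L^\infty(Q_1)}\le C\ep',\qquad \ep':=\lambda r_k\le1 .$$
Since $\tau$ is now bounded below, the argument for \eqref{H1} gives $\|(u,\tu)\|_{L^\infty X^1(Q_{1/2})}\le C\ep'$.

The pair $(u,\tu)$ solves \eqref{linear} with $g=f-N(\cu,\tu)$. We apply Proposition \ref{interior} twice on shrinking cylinders, which is allowed if $K$ was chosen large enough. All bounds below are $O(\ep')$ and uniform in time.
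\begin{itemize}
\item From $\cu\in L^6$ and $\D\tu\in L^2$ we get $g\in L^{3/2}\subset X^{-3/5}$. Hence $u,\tu\in X^{4/3}$.
\item Now $\cu\in L^{10}$ and $\D\tu\in X^{1/3}\subset L^{5/2}$, so $g\in L^2$. Hence $u,\tu\in X^{7/4}\subset L^\infty$.
\end{itemize}
Scaling back gives $|u(z_0)|+|\tu(z_0)|\le C\ep'/r_k\le C\ep$. \qed

\section{Uniform convergence outside the singular set}

The following is our main result.

\begin{Thm}\label{main}
Take any sequence $\delta\to0$ and solutions of \eqref{scheme} with $\|u^0\|$ bounded. Pass to a subsequence as in Theorem \ref{weak}, and let $S\subset(0,\infty)\times\Omega$ be the singular set of the limit $v$.
\begin{itemize}
\item[\rm(i)] $S$ is relatively closed and $\mathcal P^1(S)=0$.
\item[\rm(ii)] $v$ is continuous outside $S$. For every compact set $\K\subset((0,\infty)\times\Omega)\setminus S$,
$$\max_{(n\tau,x)\in\K}\big(|u^n(x)-v(n\tau,x)|+|\tu^n(x)-v(n\tau,x)|\big)\to0 .$$
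\item[\rm(iii)] If all space derivatives of $f$ are bounded near $\K$, then $\D^\beta u$ and $\D^\beta\tu$ converge to $\partial_x^\beta v$ uniformly on $\K$, for every multi-index $\beta$.
\item[\rm(iv)] In every neighborhood of a point of $S$, the maxima of $|u|$ and of $|\tu|$ tend to infinity.
\end{itemize}
\end{Thm}

The next theorem involves no subsequence and no exact solution.

\begin{Thm}\label{single}
Fix $f$, a compact set $\K\subset(0,\infty)\times\Omega$ and $R>0$. For a solution of \eqref{scheme} with $\|u^0\|\le R$, let $\Sigma(M)$ be the set of grid points of $\K$ where $|u|+|\tu|>M$.
\begin{itemize}
\item[\rm(i)] There is $C$ such that, for every such solution and $C\ell\le r\le1/C$, the set $\Sigma(C/r)$ can be covered by at most $Cr^{-5/3}$ cylinders of radius $r$.
\item[\rm(ii)] For every $\eta>0$ there is $M$ such that, for every such solution with $\ell\le1/M$, the set $\Sigma(M)$ can be covered by cylinders whose radii have sum at most $\eta$.
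\end{itemize}
\end{Thm}

\noindent For comparison, covering a set with nonempty interior takes about $r^{-5}$ cylinders of radius $r$.

\subsection{Estimates near a fixed point}

Fix $z_*\in(0,\infty)\times\Omega$. After a translation and a scaling that depend only on $z_*$, we may assume that $z_*=(-1,0)$ and that $\overline{Q_5}$ lies inside the space-time domain. For small $\ell$, Lemma \ref{split} applies. By \eqref{apriori}, there is $C_*\ge1$, independent of $\delta$, that bounds $|f|$, $|b|$, $|\tb|$, $|\D\tb|$ and $|p'|$ in $Q_2$.

Let $W_\delta$ be $C_*$ plus the maximum of $|u|$, $|\cu|$, $|\tu|$ over a grid point and its six neighbors. By \eqref{apriori} and Lemma \ref{sobolev}, $u$ and $\tu$ are bounded in $L^{10/3}(Q_{15/4})$. Lemma \ref{kernel} then gives
\begin{equation}\label{integrable}
\iint_{Q_2}\big(W_\delta^{10/3}+|q|^{5/3}\big)\le C .
\end{equation}
For $z\in Q^*_{1/4}(z_*)$ and $r\le\frac14$, put
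$$Y_\delta(z,r):=r^{-2}\iint_{Q^*_r(z)}\big(W_\delta^3+|q|^{3/2}\big).$$
In this section, $c$ denotes absolute constants.

\begin{Lemma}\label{cacc}
There are absolute constants $K_1,\ep_1>0$ such that, for $K_1\ell\le r\le\frac14$ and $Y:=Y_\delta(z,r)$,
\begin{equation}\label{caccineq}
r^{-1}\big(\|(u,\tu)\|^2_{L^\infty L^2(Q^*_{r/2}(z))}+\|\D\tu\|^2_{L^2(Q^*_{r/2}(z))}\big)\le c\,(Y^{2/3}+Y).
\end{equation}
If $Y\le\ep_1$, then $|u|+|\tu|\le c/r$ in $Q^*_{r/32}(z)$.
\end{Lemma}
\begin{proof}
Apply Lemma \ref{LEI} with a standard cutoff function that equals $1$ in $Q^*_{r/2}(z)$ and is supported in $Q^*_{3r/4}(z)$. We have $|w|,|\cw|,|\tw|\le W_\delta$, also at neighboring points. Since $1\le C_*\le W_\delta$, we also have $|p|\le|q|+W_\delta^2$ and $|f'|\le cW_\delta^2$. So the right-hand side of the identity is at most
$$c\,r^{-2}\iint_{Q^*_r(z)}W_\delta^2+c\,r^{-1}\iint_{Q^*_r(z)}\big(W_\delta^3+|q|W_\delta\big)\le c\,r\,(Y^{2/3}+Y).$$
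Returning from $w$ to $u$ adds at most $cC_*^2r^3$. As $C_*^3r^3\le cY$, this proves \eqref{caccineq}, and it also gives $r^3\|f\|_{L^\infty(Q_2)}\le cY$.

For the last claim, write $z=(t,x)$ and $\rho:=r/16$. Apply Theorem \ref{epsreg} in the cylinder $Q_{4\rho}(t+\rho^2/2,x)\subset Q^*_{r/2}(z)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent{\it Step 1: passage to the limit.}
Use the setting of Subsection 4.1 with $z=z_*$. By Theorem \ref{weak} and the $L^{10/3}$-bound, $u$, $\cu$, $\tu$ and their shifts converge to $v$ locally in $L^3$. Hence $W_\delta\to W:=|v|+C_*$ in $L^3(Q_2)$. By Lemma \ref{kernel},
$$q\to q_0:=-\sum_{i,j}\partial_i\partial_j\Delta^{-1}(\chi v_iv_j)\qquad\mbox{in }L^{3/2}(Q_2).$$
Omitting the center $z_*$ from the notation, we obtain for each $r\le\frac14$
$$Y_\delta(r)\to Y(r):=r^{-2}\iint_{Q^*_r}\big(W^3+|q_0|^{3/2}\big).$$
By lower semicontinuity, \eqref{caccineq} gives
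\begin{equation}\label{Abound}
r^{-1}\|v\|^2_{L^\infty L^2(Q^*_{r/2})}\le c\,(1+Y(r)).
\end{equation}

\noindent{\it Step 2: decay.}
Let $\bar v(t)$ be the mean of $v(t)$ over $B_{r/2}$, and put
$$Z(r):=r^{-2}\iint_{Q^*_{r/2}}|v-\bar v|^3,\qquad E(r):=r^{-1}\iint_{Q^*_r}|\nabla v|^2 .$$
We have $W\le|v-\bar v|+|\bar v|+C_*$. Since $\nabla\cdot v=0$, we can also write $q_0=q_1+q_2$, where
$$q_1:=-\sum_{i,j}\partial_i\partial_j\Delta^{-1}\big({\bf 1}_{B_{r/2}}(v-\bar v)_i(v-\bar v)_j\big)$$
and $q_2$ is harmonic in $B_{r/2}$. The Calder\'on-Zygmund inequality for $q_1$ and the mean value property for $q_2$ give, for $0<\theta\le\frac14$,
\begin{equation}\label{decay}
Y(\theta r)\le c\,\theta\,Y(r)+c\,\theta^{-2}Z(r).
\end{equation}
Fix $\theta$ with $c\theta\le\frac12$. By the Sobolev and Poincar\'e inequalities, with norms over $B_{r/2}$,
$$\|v-\bar v\|_{L^3}^3\le c\|v-\bar v\|_{L^2}^{3/2}\|\nabla v\|_{L^2}^{3/2}\le c\,r^{1/2}\|v\|_{L^2}\|\nabla v\|_{L^2}^2 .$$
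Hence \eqref{Abound} implies $Z(r)\le c(1+Y(r))^{1/2}E(r)$.

Suppose that either $E(r)\to0$ as $r\to0$, or $v$ is bounded near $z_*$. In the second case, $Z(r)=O(r^3)$. In both cases, \eqref{decay} becomes
$$Y(\theta r)\le\tfrac12Y(r)+o(1)\,(1+Y(r))\qquad(r\to0),$$
so $Y(\theta^k/4)\to0$ as $k\to\infty$. Choose $r$ with $Y(r)<\ep_1$. Then $Y_\delta(r)\le\ep_1$ for all small $\delta$. By Lemma \ref{cacc},
\begin{equation}\label{bounded}
\mbox{$u$ and $\tu$ are bounded in a fixed neighborhood of $z_*$, uniformly for small $\delta$.}
\end{equation}

In particular, $v$ is bounded near every point where $E(r)\to0$. The points where $\limsup_{r\to0}E(r)>0$ form a $\mathcal P^1$-null set, by the covering argument of \cite[Section 6]{CKN}, which uses only $|\nabla v|^2\in L^1_{\rm loc}$. Since $S$ is relatively closed by definition, this proves (i). We have also shown that \eqref{bounded} holds at every $z_*\notin S$.

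\medskip
\noindent{\it Step 3: uniform convergence.}
Let $z_*\notin S$. We apply Proposition \ref{interior} with $g=f-N(\cu,\tu)$, on shrinking cylinders that contain $z_*$ in their interior. By \eqref{bounded} and \eqref{apriori}, $g$ is bounded in $L^2L^2$, so $u$ and $\tu$ are bounded in $L^\infty X^1$. Then $g$ is bounded in $L^\infty L^2$, so $u$ and $\tu$ are bounded in $L^\infty X^{7/4}$. By (S2), they are uniformly H\"older continuous in $x$ on each subgrid.

Take grid points $(n\tau,x_\delta)\to(t,x)\notin S$, and let $G_\delta$ be the subgrid containing $x_\delta$. We have $8\cdot{\bf 1}_{G_\delta}=1+\sum_{\kappa\ne0}\pm\epsilon_\kappa$. So Theorem \ref{weak}(ii) gives $8\cdot{\bf 1}_{G_\delta}u^n\wto v(t)$. By the Arzel\`a-Ascoli theorem, $v(t)$ is H\"older continuous near $x$, and $u^n(x_\delta)\to v(t,x)$. The same holds for $\tu$. As the convergent sequence of grid points was arbitrary, $v$ is continuous outside $S$ and the convergence is uniform on compact sets. This proves (ii).

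Under the assumption of (iii), the discrete force is locally bounded in every $L^\infty X^s$. Lemma \ref{convection} and (S3) give, locally and for $s>\frac32$,
$$\|N(\cu,\tu)\|_{X^{s-1}}\le C\|\cu\|_{X^s}\|\tu\|_{X^s}.$$
Each application of Proposition \ref{interior} with $a=\frac32$ thus gains half a derivative. Therefore
\begin{equation}\label{smooth}
\mbox{$u$ and $\tu$ are bounded in $L^\infty X^s$ near $\K$, for every $s$.}
\end{equation}
The preceding argument now applies to $\D^\beta u$ and $\D^\beta\tu$, which proves (iii).

Finally, if $u$ or $\tu$ stays bounded in a neighborhood of a point along some further subsequence, then $v$ is bounded there by Theorem \ref{weak}(i). This proves (iv). \qed

\subsection{Proof of Theorem \ref{single}}

(i) By compactness, we may assume that $\K\subset Q^*_{1/4}(z_*)$ in the setting of Subsection 4.1. H\"older's inequality gives
$$Y_\delta(z,r)\le c\Big(r^{-5/3}\iint_{Q^*_r(z)}\big(W_\delta^{10/3}+|q|^{5/3}\big)\Big)^{9/10}.$$
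If $C$ is large and $z\in\Sigma(C/r)$, then $Y_\delta(z,r)>\ep_1$ by Lemma \ref{cacc}. The integral above is then at least $r^{5/3}/c$. Choose a maximal subset of $\Sigma(C/r)$ that is $r$-separated in the parabolic distance. The cylinders $Q^*_r$ around its points cover $\Sigma(C/r)$ and have bounded overlap. By \eqref{integrable}, their number is $O(r^{-5/3})$.

(ii) Otherwise, for some $\eta$ there are counterexamples with $M=1,2,\ldots$. Their mesh sizes tend to $0$, so Theorem \ref{main} applies to a subsequence. The compact set $S\cap\K$ is covered by finitely many open cylinders whose radii have sum less than $\eta$. On the rest of $\K$, which is compact, the solutions converge uniformly and are therefore bounded. This is a contradiction. \qed

\section{Error estimate in maximum norm}

Wherever the exact solution is smooth, the pointwise error is controlled by the local truncation error and by the error measured in an arbitrarily weak norm. We write $v^n(x):=v(n\tau,x)$.

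\begin{Thm}\label{error}
In the setting of Theorem \ref{main}, let $Q:=Q_R(z)\Subset(0,\infty)\times\Omega$. Suppose that $f$, $v$ and the pressure $\Pi$ are $C^\infty$ near $\overline Q$. For every $R'<R$, $m\in\N$ and multi-index $\beta$, there is $C$ such that, for all small $\delta$ in the subsequence,
$$\|\D^\beta(u-v,\tu-v)\|_{L^\infty(Q_{R'}(z))}\le C\big(h^2+\tau+\|(u-v,\tu-v)\|_{L^\infty X^{-m}(Q)}\big).$$
\end{Thm}
\begin{proof}
By scaling, let $R=1$. Form $v_h^n$ from $v(n\tau,\cdot)$ by the averaging used in the proof of Theorem \ref{weak}, so that $\D\cdot v_h^n=0$. Put $\tilde v^n:=v_h^n+\tau\D\Pi(n\tau,\cdot)$. By Taylor's formula, $v_h$ and $\tilde v$ differ from $v$ by $O(h^2+\tau)$. Moreover, $(v_h,\tilde v)$ satisfies \eqref{local} up to an error $O(h^2+\tau)$ in the first equation. Both bounds hold in every $L^\infty X^s(Q)$.

Hence $e:=u-v_h$ and $\tilde e:=\tu-\tilde v$ solve \eqref{linear} with
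$$g=-N(\cu,\tilde e)-N(\check e,\tilde v)+O(h^2+\tau).$$
The set $\overline Q$ contains no singular point, so \eqref{smooth} holds near it. By Lemma \ref{convection} and (S3), we have locally, for every $s$,
$$\|g\|_{L^\infty X^{s-1}}\le C\big(\|(e,\tilde e)\|_{L^\infty X^s}+h^2+\tau\big).$$
Apply Proposition \ref{interior} repeatedly with $a=\frac32$, starting from $s=-m$ and ending at $s=|\beta|+2$. Then use (S2).
\end{proof}

In particular, for smooth solutions, an $L^2$-error bound such as \cite[Theorem 3.1]{MS} holds in the interior in the maximum norm, and for all central differences, with the same rate as long as this rate is not better than $h^2+\tau$.

\section{Problem with time-periodic external force}

Suppose that $f$ has period $1$ in time and that $1/\tau\in\N$. By \cite[Theorem 4.2]{MS}, the scheme has a solution with $u^{n+1/\tau}=u^n$ and $\|u^0\|\le R_0$, where $R_0$ depends only on $\Omega$ and $f$. These solutions are shown there to converge in $L^2$, along a subsequence, to a time-periodic Leray-Hopf weak solution. The finer results of \cite{MS} on them require smallness. The next theorem holds for forces of any size.

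\begin{Thm}
Take any sequence $\delta\to0$ with $1/\tau\in\N$, and time-periodic discrete solutions as above. A subsequence converges to a Leray-Hopf weak solution $v$ of period $1$. The singular set $S\subset(\R/\Z)\times\Omega$ of $v$ is closed and satisfies $\mathcal P^1(S)=0$. The convergence is locally uniform outside $S$, and the discrete solutions are unbounded near each point of $S$. If $f$ is smooth, all central differences converge locally uniformly outside $S$.
\end{Thm}
\begin{proof}
The initial values are bounded in $L^2$, so Theorems \ref{weak} and \ref{main} apply. Theorem \ref{weak}(ii) gives $v(t+1)=v(t)$ for all $t>0$. Use Theorem \ref{main} on the time interval $[1,2]$ and extend by periodicity.
\end{proof}

The projection of a $\mathcal P^1$-null set to the time axis has $\frac12$-dimensional Hausdorff measure zero. At every time outside such a set, the discrete periodic solutions therefore converge uniformly on all compact subsets of $\Omega$.

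\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{kernel}]
Up to constant factors, the symbols of $\mathcal S_i$, $\mathcal R_{ij}$ and $D_k\mathcal R_{ij}$ have the form
$$\mu(\xi)=\frac{H(\sigma(\xi))}{1+\tau|\nu(\xi)|^2},$$
where $H$ is smooth away from $0$ and homogeneous of degree $a=-1$, $0$ and $1$ respectively. Since $|\sigma|\le|\nu|\le C/h$, we have $|\partial^\beta\sigma|\le C|\sigma|^{1-|\beta|}$ and $|\partial^\beta|\nu|^2|\le C|\nu|^{2-|\beta|}$. It follows that
$$\big|\partial^\beta(1+\tau|\nu|^2)^{-1}\big|\le C|\nu|^{-|\beta|}\le C|\sigma|^{-|\beta|},\qquad |\partial^\beta\mu|\le C|\sigma|^{a-|\beta|},$$
with constants independent of $h$ and $\tau$.

Split $\mu$ smoothly into periodic pieces supported where $|\sigma|\sim2^l$, with $2^l\le C/h$. The function $|\sigma|$ is comparable to the distance to $(\pi/h)\Z^3$, so each support has measure $O(2^{3l})$ in a period cell. Integration by parts bounds the kernel of the $l$-th piece by $C2^{(3+a)l}(1+2^l|x|)^{-5}$. Summing over $l$ gives the bound $C(h+|x|)^{-3-a}$.

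The operator $\mathcal R_{ij}$ has norm at most $1$ on $L^2$. Decompose it into its $64$ blocks between subgrids. By the cases $a=0$ and $a=1$, each block is a convolution operator on $2h\Z^3$ whose kernel satisfies the standard size and smoothness conditions. The Calder\'on-Zygmund theorem \cite[Chapter I]{Stein} gives uniform bounds on $L^q$ for $1<q<\infty$.

The same convolution sum defines an operator on $L^q(\R^3)$ with the same norm. Its symbol is bounded and converges almost everywhere to $\xi_i\xi_j/|\xi|^2$ as $\delta\to0$. This gives strong convergence on $L^2(\R^3)$, and then on $L^q(\R^3)$ by interpolation and density.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} N. E. Aguilera and L. A. Caffarelli, Regularity results for discrete solutions of second order elliptic problems in the finite element method, Calcolo {\bf 23} (1986).
\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, Non-uniqueness of Leray solutions of the forced Navier-Stokes equations, Ann. of Math. {\bf 196} (2022).
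\bibitem{BFS} L. C. Berselli, S. Fagioli and S. Spirito, Suitable weak solutions of the Navier-Stokes equations constructed by a space-time numerical discretization, J. Math. Pures Appl. {\bf 125} (2019).
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, Comm. Pure Appl. Math. {\bf 35} (1982).
\bibitem{CLM} D. Chamorro, P.-G. Lemari\'e-Rieusset and K. Mayoufi, The role of the pressure in the partial regularity theory for weak solutions of the Navier-Stokes equations, Arch. Ration. Mech. Anal. {\bf 228} (2018).
\bibitem{Chorin} A. J. Chorin, On the convergence of discrete approximations to the Navier-Stokes equations, Math. Comp. {\bf 23} (1969).
\bibitem{DSS} L. Diening, T. Scharle and E. S\"uli, Uniform H\"older-norm bounds for finite element approximations of second-order elliptic equations, IMA J. Numer. Anal. {\bf 41} (2021).
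\bibitem{GHLM} T. Gallou\"et, R. Herbin, J.-C. Latch\'e and D. Maltese, Convergence of the fully discrete incremental projection scheme for incompressible flows, J. Math. Fluid Mech. {\bf 25} (2023).
\bibitem{G06} J.-L. Guermond, Finite-element-based Faedo-Galerkin weak solutions to the Navier-Stokes equations in the three-dimensional torus are suitable, J. Math. Pures Appl. {\bf 85} (2006).
\bibitem{G07} J.-L. Guermond, Faedo-Galerkin weak solutions of the Navier-Stokes equations with Dirichlet boundary conditions are suitable, J. Math. Pures Appl. {\bf 88} (2007).
\bibitem{GKT} S. Gustafson, K. Kang and T.-P. Tsai, Interior regularity criteria for suitable weak solutions of the Navier-Stokes equations, Comm. Math. Phys. {\bf 273} (2007).
\bibitem{HWY} T. Y. Hou, Y. Wang and C. Yang, Nonuniqueness of Leray-Hopf solutions to the unforced incompressible 3D Navier-Stokes equation, preprint (2025).
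\bibitem{JS} H. Jia and V. \v Sver\'ak, Local-in-space estimates near initial time for weak solutions of the Navier-Stokes equations and forward self-similar solutions, Invent. Math. {\bf 196} (2014).
\bibitem{KS} H. Kuroki and K. Soga, On convergence of Chorin's projection method to a Leray-Hopf weak solution, Numer. Math. {\bf 146} (2020).
\bibitem{Kwon} H. Kwon, The role of the pressure in the regularity theory for the Navier-Stokes equations, J. Differential Equations {\bf 357} (2023).
\bibitem{LR} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.
\bibitem{Lin} F. Lin, A new proof of the Caffarelli-Kohn-Nirenberg theorem, Comm. Pure Appl. Math. {\bf 51} (1998).
\bibitem{MS} M. Maeda and K. Soga, More on convergence of Chorin's projection method for incompressible Navier-Stokes equations, arXiv:2009.05229.
\bibitem{NS} J. A. Nitsche and A. H. Schatz, Interior estimates for Ritz-Galerkin methods, Math. Comp. {\bf 28} (1974).
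\bibitem{OpenAI} OpenAI, Finite time blowup for Navier-Stokes, preprint (2026).
\bibitem{RS} W. Rusin and V. \v Sver\'ak, Minimal initial data for potential Navier-Stokes singularities, J. Funct. Anal. {\bf 260} (2011).
\bibitem{Scheffer} V. Scheffer, Hausdorff measure and the Navier-Stokes equations, Comm. Math. Phys. {\bf 55} (1977).
\bibitem{Stein} E. M. Stein, Harmonic Analysis, Princeton University Press (1993).
\bibitem{Temam} R. Temam, Navier-Stokes Equations: Theory and Numerical Analysis, North-Holland (1977).
\bibitem{TW} V. Thom\'ee and B. Westergren, Elliptic difference equations and interior regularity, Numer. Math. {\bf 11} (1968).
\bibitem{Weber} F. Weber, A convergence proof for a finite element discretization of Chorin's projection method of the incompressible Navier-Stokes equations, arXiv:2508.13416.
\bibitem{Wolf} J. Wolf, On the local regularity of suitable weak solutions to the generalized Navier-Stokes equations, Ann. Univ. Ferrara {\bf 61} (2015).
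\end{thebibliography}

\end{document}
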